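\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pbm}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Convex geometries and order types]{Convex geometries and the order types of their realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the finite convex geometries induced by planar abstract order types, and show that the abstract order types inducing one geometry are either all realizable or all non-realizable. It follows that the order type of a planar realization, if there is one, can be computed in polynomial time from the geometry alone. In every dimension $d\ge 3$ this is impossible unless $P=NP$.
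\end{abstract}

\maketitle

\section{Introduction}

A \emph{convex geometry} is a finite set $J$ with a closure operator $A\mapsto\overline A$ such that $\overline\emptyset=\emptyset$ and the \emph{anti-exchange axiom} holds: for all $A\subseteq J$ and $x\ne y$,
\begin{equation}\tag{AE}
x\in\overline{A\cup\{y\}}\ \text{ and }\ y\in\overline{A\cup\{x\}}
\quad\Rightarrow\quad x,y\in\overline A .
\end{equation}
The basic example is a finite set $X\subseteq\R^d$ with $\overline A=\ch(A)\cap X$, where $\ch$ denotes the convex hull. An isomorphism of $(J,-)$ onto such an example is a \emph{realization} in $\R^d$.

\begin{pbm}[Edelman and Jamison \cite{EJ}]
Which convex geometries have a realization in $\R^d$?
\end{pbm}

For $d=2$, Edelman and Larman \cite{EL} treated configurations in general position with one inner point. Adaricheva and Wild \cite{AW} connected the problem with the \emph{Order Type Problem}, which asks whether prescribed orientations of triples are those of a planar point set. Their main theorem \cite[Theorem 6.3]{AW} takes a convex $4$-geometry, the abstract counterpart of general position, together with a circular order of its extreme points. In polynomial time it either rules out a realization with that circular order, or produces the only order type that such a realization could have. They also showed that a geometry can have superpolynomially many inequivalent order types, so one cannot remove the circular order from the input by trying them all. Hoffmann and Merckx \cite{HM} later proved that realizability of convex geometries is complete for the existential theory of the reals. Their reduction builds special geometries; it does not describe or find the order types of an arbitrary one.

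We remove both the circular order and general position from the theorem of Adaricheva and Wild. Theorem \ref{main} gives a polynomial time algorithm which either finds that a geometry is not realizable in the plane, or produces one abstract order type $t^*$ that induces it, and the geometry is realizable \emph{if and only if} $t^*$ is. The algorithm also returns a tree that encodes all abstract order types inducing the geometry.

Two structural results lie behind this. First, two planar configurations have the same convex geometry exactly when their order types are related by reflections and by certain \emph{flips}, and realizability of an abstract order type depends only on its convex geometry (Corollary \ref{all}). A flip turns over one of two mutually avoiding sets, in the sense of \cite{Ar}, that partition the configuration. Such partitions, and the way to realize an order type from its two parts, were studied in general position by Bouvel, F\'eray, Goaoc and Koechlin \cite{BFGK}.

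Second, Theorem \ref{char} characterizes the convex geometries of abstract order types. Apart from Carath\'eodory's property, there is a condition on sets of six points and a condition that certain sets of extreme points be arcs of one circular order. For convex $4$-geometries five points suffice, and neither number can be lowered. What then remains of the planar Edelman--Jamison Problem is the stretchability of a single pseudoline arrangement, which is hard by \cite{Mn,Sh}.

Finally, Theorem \ref{higher} shows that the algorithm cannot be extended to any dimension $d\ge3$ unless $P=NP$, even for geometries with one non-extreme point.

\section{Locally planar convex geometries}

Until Section \ref{secthree}, ``realizable'' means realizable in the plane. We write $J-s$ for $J\setminus\{s\}$, and $[a,b]$, $[a,b,c]$ for the closures of $\{a,b\}$, $\{a,b,c\}$; the arguments need not be distinct. The \emph{restriction} of $(J,-)$ to $S\subseteq J$ has the closure operator $A\mapsto\overline A\cap S$. Its set of \emph{extreme points} is $\ex(S)=\{x\in S: x\notin\overline{S-x}\}$, and $S\subseteq\overline{\ex(S)}$ by \cite{EJ}. We call $S$ \emph{flat} if $|\ex(S)|\le2$.

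The set $L=\ex(J)$ is the \emph{outermost layer}. A flat geometry is realizable exactly when its closed sets are the intervals of a linear order, so \emph{we always assume that $|L|\ge3$}.

A \emph{rooted circuit} is a pair $(T,p)$ where $T\subseteq J-p$ is minimal with $p\in\overline T$. As in \cite{AW}, a \emph{convex $4$-geometry} is one with $|T|=3$ for all rooted circuits.

\begin{df}
Put $k=5$ if $(J,-)$ is a convex $4$-geometry, and $k=6$ otherwise. We call $(J,-)$ \emph{locally planar} if
\begin{enumerate}
\item[(P1)] $|T|\le3$ for every rooted circuit $(T,p)$, and
\item[(P2)] every restriction to at most $k$ points is realizable.
\end{enumerate}
\end{df}

This property passes to restrictions. By realizing five points at a time, we see that in a locally planar geometry subsets of flat sets are flat, and that for every $x\in J$
\begin{equation}\tag{EX}
p\in\overline A\quad\Rightarrow\quad p\in[x,a,b]\ \text{ for some }a,b\in A .
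\end{equation}
Rules of this kind are studied in \cite{Ad,AW} under the name of carousel rules. For convex $4$-geometries, (P2) amounts to the following strengthening of the $3$-carousel rule of \cite{AW}.

\begin{prop}\label{parity}
A convex $4$-geometry is locally planar if and only if it satisfies the \emph{parity rule}: if $|F|=4$ and $p\notin F$, then $p$ lies in the closure of exactly $0$ or $2$ of the triples in $F$.
\end{prop}

\begin{proof}
The rule holds for five points in general position. Conversely, assume the rule and take a five-element set. If all its points are extreme, a convex pentagon realizes it. If only $p$ is not extreme, the two triples whose closures contain $p$ share two points, and we take a quadrilateral with $p$ near a side. Otherwise the set is $\{a,b,c,p,q\}$ with $p,q\in[a,b,c]$. Then $p$ lies in exactly one of $[q,a,b]$, $[q,a,c]$, $[q,b,c]$, and likewise with $p,q$ exchanged. By (AE) the two sides of $abc$ that occur are different. This is the geometry of a triangle with two inner points. Smaller sets are clearly realizable.
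\end{proof}

\subsection{Half-planes and admissible orders}

A \emph{copoint at $p$} is a maximal closed set not containing $p$. If $p\in[u,v]\setminus\{u,v\}$ and $\{u,v,w\}$ is not flat, we call
\[
S(p,u,v;w)=\{x\in J: p\notin[u,w,x]\cup[v,w,x]\}
\]
a \emph{side at $p$}. In a realization it consists of the points strictly on the same side of the line $uv$ as $w$. A convex $4$-geometry has no sides.

\begin{df}
A \emph{half-plane at $p$} is a copoint or a side at $p$. A circular order of $L$ is \emph{admissible} if every half-plane meets $L$ in an arc. Here $\emptyset$ and $L$ count as arcs.
\end{df}

Every half-plane at $p$ of a restriction to $S$ has the form $H\cap S$ for a half-plane $H$ of $J$ at $p$. For sides this is immediate. For a copoint, extend its closure in $J$ to a copoint of $J$ at $p$.

\begin{lm}\label{half}
Let $H$ be a half-plane at $p$ in a locally planar geometry, and let $x,y,q\in J-p$ with $q\in[p,x,y]$. If $x,y\in H$, then $q\in H$. If $x,y\notin H$, then $q\notin H$.
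\end{lm}

\begin{proof}
Let $H$ be a copoint. By maximality and (AE), $H\cup\{p\}$ is closed, which gives the first claim. Suppose that $x,y\notin H$ and $q\in H$. Then $p$ lies in $\overline{H\cup\{x\}}$ and in $\overline{H\cup\{y\}}$. By (EX) there are $c,c'\in H$ with
\[
p\in[q,x,c]\cap[q,y,c'],\qquad p\notin[q,c,c'].
\]
If $\{p,q,x,y,c,c'\}$ is realizable, choose an affine function that vanishes at $p$ and is positive at $q,c,c'$. It is negative at $x$ and $y$, contrary to $q\in[p,x,y]$.

Otherwise we have six distinct points of a convex $4$-geometry. Call a triple \emph{full} if its closure contains $p$. The triples $qxc$ and $qyc'$ are full, and by (AE) so are $xyc$ and $xyc'$. The parity rule for $\{q,x,y,c'\}$ shows that $qxc'$ is not full. The rule for $\{q,x,c,c'\}$ then shows that $xcc'$ is full. So $\{x,y,c,c'\}$ has three full triples, a contradiction.

Now let $H=S(p,u,v;w)$, so that $k=6$. Let $D$ be the set of $z$ for which $\{u,v,z\}$ is not flat. For $z,z'\in D$ put $z\sim z'$ if $p\notin[u,z,z']\cup[v,z,z']$. In a realization of $p,u,v$ and any three further points, $D$ consists of the points off the line $uv$, and $\sim$ means lying on the same side. Hence $\sim$ is an equivalence relation and $H$ is one of its classes. So in a realization of $\{p,u,v,x,y,q\}$, either no point is in $H$, or $H$ consists of the points strictly on one side of $uv$. Both claims follow.
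\end{proof}

\section{Abstract order types}

The \emph{order type} of a configuration of distinct points in the plane assigns $1$, $-1$ or $0$ to each ordered triple, according as the triple is anticlockwise, clockwise or collinear. An \emph{abstract order type} on $J$ is a map $t:J^3\to\{-1,0,1\}$, not identically zero, whose restriction to every set of at most six elements is the order type of a configuration. These are the chirotopes of simple acyclic oriented matroids of rank $3$, see \cite{OM}. We use two known facts.
\begin{enumerate}
\item[(F1)] If $t$ is nonzero on all triples of distinct elements, it suffices to check sets of at most five elements \cite{Kn,OM}.
\item[(F2)] Every abstract order type on at most eight elements is \emph{realizable}, that is, it is the order type of a configuration \cite{GP}.
\end{enumerate}

An abstract order type \emph{induces} a convex geometry through the convex hull operator of its oriented matroid \cite{EJ,OM}. Explicitly, if $t(a,b,c)=1$, call $t(p,b,c)$, $t(a,p,c)$, $t(a,b,p)$ the weights of $a$, $b$, $c$ at $p$. Then $p\in\overline A$ if there is such a triple with no negative weight whose elements of positive weight lie in $A$. This operator satisfies (P1), commutes with restriction to sets on which $t$ is not identically zero, and is the usual one for a configuration. Any two distinct elements lie in a triple with $t\ne0$. So by (F2), every restriction of the induced geometry to at most seven points is realizable.

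Since any four points of $L$ are in convex position, there is a circular order of $L$ in which $a,b,c$ follow each other exactly when $t(a,b,c)=1$. We call it the \emph{hull order} of $t$.

\begin{prop}\label{nec}
If $t$ induces $(J,-)$, then $(J,-)$ is locally planar and the hull order of $t$ is admissible.
\end{prop}

\begin{proof}
We have seen the first claim. Suppose that $a_1,a_2,a_3,a_4\in L$ are in circular order and that a half-plane $H$ at $p$ contains $a_1,a_3$ but not $a_2,a_4$. In any realization of $t$ on a set containing these points, the segments $a_1a_3$ and $a_2a_4$ cross. If $H=S(p,u,v;w)$, realizing $t$ on $\{p,u,v,w,a_1,\dots,a_4\}$ gives a contradiction.

If $H$ is a copoint, (EX) yields $w,w'\in H$ with $p\in[a_1,a_2,w]\cap[a_1,a_4,w']$. Realize $t$ on $\{p,w,w',a_1,\dots,a_4\}$. Some affine function vanishes at $p$ and is positive at $a_1,a_3,w,w'$. It is nonpositive at $a_2$ and $a_4$, so again the segments cannot cross.
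\end{proof}

The next lemma will allow us to list the copoints.

\begin{lm}\label{few}
If $(J,-)$ is induced by an abstract order type, then every copoint $H$ at $p$ has the form $\{x: p\notin[u,v,x]\}$ for some $u,v\in H$.
\end{lm}

\begin{proof}
Put $N(u,v)=\{x:p\in[u,v,x]\}$. For $u,v,w\in H$, one of the sets $N(u,v)$, $N(u,w)$, $N(v,w)$ contains the other two. Indeed, otherwise choose for each of them a point of their union outside it, and realize these three points together with $p,u,v,w$. As $p\notin[u,v,w]$, one of $u,v,w$, say $w$, lies in the angle at $p$ spanned by the other two. Then all three chosen points lie in $N(u,v)$, a contradiction.

Choose $u,v\in H$ with $|N(u,v)|$ largest. Then $N(u,w)\subseteq N(u,v)$ for all $w\in H$. By (EX), each $x\notin H$ lies in some $N(u,w)$ with $w\in H$. Hence $N(u,v)=J\setminus H$.
\end{proof}

\section{Flips of point configurations}

Let $X\subseteq\R^2$ be a finite non-collinear set with order type $t$. A \emph{split} of $X$ is a partition $X=Y\cup Z$ with $|Y|,|Z|\ge2$ such that no line through two points of one part meets the convex hull of the other. The \emph{flip} $t^Y$ is obtained from $t$ by changing the sign of every triple with at least two points in $Y$. For general position, the realizability statement in the next lemma follows from the results on bowtie products in \cite{BFGK}.

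\begin{lm}\label{flip}
The flip $t^Y$ is the order type of a configuration with the same convex geometry as $X$.
\end{lm}

\begin{proof}
For distinct $y,y'\in Y$, the sign $t(z,y,y')$ is nonzero and independent of $z\in Z$. Fix $z_0\in Z$. Choose positively oriented affine coordinates $(\xi,\eta)$ with origin $z_0$ and with $\xi>0$ on $Y$. For $\delta>0$, the projective map
\[
(\xi,\eta)\mapsto(1-\delta/\xi,\ \eta/\xi)
\]
preserves all orientations within $Y$. For small $\delta$ it puts $Y$ close to the line $\xi=1$, at heights independent of $\delta$, with $y'$ above $y$ exactly when $t(z_0,y,y')=1$. Treat $Z$ in the same way, using a point of $Y$, and rotate its image by $\pi$ about the origin. For small $\delta$ the two images together have order type $t$. Reflecting the image of $Y$ in the horizontal axis gives a configuration with order type $t^Y$, in which $Y,Z$ is again a split.

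It suffices to compare the geometries on sets of at most four points. On each set $Y\cup\{z\}$ or $Z\cup\{y\}$ the two order types are nonzero and agree up to a global sign, so the geometries agree. Two points of $Y$ and two of $Z$ are in convex position in both configurations, by the definition of a split.
\end{proof}

\begin{lm}\label{split}
Let $A$ be an arc of the hull order of $X$ with $2\le|A|\le|L|-2$. If reversing $A$ gives an admissible order, then $A=Y\cap L$ for some split $Y,Z$ of $X$.
\end{lm}

\begin{proof}
Put $B=L\setminus A$. We first observe:
\begin{equation}\label{nocross}
\text{a half-plane that meets both $A$ and $B$ contains $A$ or $B$.}
\end{equation}
Otherwise, going around the hull order, membership in the half-plane changes once within $A$ and once within $B$, and by Proposition \ref{nec} nowhere else. After reversing $A$ it would change four times.

Let $A$ run from $b$ to $c$, and $B$ from $d$ to $a$. The boundary of $\ch(X)$ consists of the edge $ab$, a path $\alpha$ with vertex set $A$, the edge $cd$, and a path $\beta$ with vertex set $B$. No point $p\in X$ lies strictly between $a$ and $b$, since $S(p,a,b;c)$ would violate \eqref{nocross}. The same holds for $cd$. So every point of $X$ on the boundary lies on $\alpha$ or $\beta$.

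Let $p\in X$ be interior to $\ch(X)$. It sees the four pieces of the boundary under angles $\theta_{ab},\theta_\alpha,\theta_{cd},\theta_\beta$ with sum $2\pi$. If the vertices of a boundary path lie in a copoint at $p$, then $p$ sees that path under an angle less than $\pi$. Some copoint at $p$ contains $a,b$, and by \eqref{nocross} it contains $A$ or $B$. The same applies to $c,d$. Hence, if $\theta_\alpha\le\theta_\beta$,
\begin{equation}\label{angles}
\theta_{ab}+\theta_\alpha<\pi,\qquad \theta_{cd}+\theta_\alpha<\pi .
\end{equation}
Adding these shows that $\theta_\alpha\ne\theta_\beta$. Let $Z$ consist of the points of $X$ on $\beta$ and the interior points with $\theta_\alpha<\theta_\beta$. Let $Y$ consist of the points on $\alpha$ and the interior points with $\theta_\beta<\theta_\alpha$. This is a partition of $X$ with $Y\cap L=A$.

\smallskip
\emph{Claim. If $p\in Z$ and $u\in X-p$, then the ray from $p$ pointing away from $u$ misses $\alpha$.}

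This is clear for $p\in\beta$. Let $p$ be interior, and suppose that the ray meets $\alpha$ at $e$. By \eqref{angles}, $a$ and $d$ lie strictly on opposite sides of the line $up$. Moreover, $b$ is strictly on the side of $a$ unless $e=b$, and $c$ is strictly on the side of $d$ unless $e=c$. If $e=b$, then $S(p,u,b;d)$ contains $c,d$ but not $a,b$, contrary to \eqref{nocross}. Likewise $e\ne c$. Thus $p\notin\ch\{u,a,b\}$, and some copoint at $p$ contains $u,a,b$. It does not contain $A$, since $p$ lies between $u$ and $e$. So it contains $B$, and $\theta_{ab}+\theta_\beta<\pi$. Together with \eqref{angles} this makes the sum of the four angles less than $2\pi$. The claim follows.

\smallskip
Take distinct $z,z'\in Z$. A point of $\alpha$ strictly between them would force both onto an edge of $\alpha$. So by the claim the whole line $zz'$ misses $\alpha$. Let $g$ be an affine function that vanishes on this line and is positive on $\alpha$.

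Let $o$ be the intersection of the diagonals $ac$ and $bd$. Every point of $Z$ lies in the closed angle $aod$ and differs from $o$. This is evident on $\beta$, and for interior points it follows from \eqref{angles}. Symmetrically, $Y$ lies in the closed angle $boc$, and hence in $\ch(A\cup\{o\})$. Now $o\in\ch\{z,b,c\}$ and $o\ne z$, so $g(o)>0$. Therefore $g$ is positive on $\ch(Y)$. The same argument applies with $Y$ and $Z$ exchanged.
\end{proof}

We recall the theorem of Booth and Lueker \cite{BL}. Given a family of subsets of a finite set, consider the linear orders in which all its members are intervals. In polynomial time one can either find that there are none, or construct a \emph{PQ-tree} for them. This is a rooted ordered tree whose leaves are the elements and whose inner nodes are P-nodes, with at least two children, or Q-nodes, with at least three. The orders in question are exactly its \emph{frontiers}: the orders of the leaves obtained by permuting the children of P-nodes and reversing the children of Q-nodes.

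To apply this, fix $a_0\in L$, and replace each set $H\cap L$ that contains $a_0$, where $H$ is a half-plane, by its complement in $L$. Cutting at $a_0$ identifies the admissible orders with the frontiers of a PQ-tree on $L-a_0$.

\begin{thm}\label{real}
Every admissible order of the geometry of $X$ is the hull order of a realization of this geometry, whose order type arises from $t$ by flips and reflections.
\end{thm}

\begin{proof}
Consider two operations on a PQ-tree: mirror the whole subtree of a node, or mirror two adjacent subtrees of a P-node as one block. Each turns a frontier into a frontier by reversing an interval. Together they generate the reversal of the children of a Q-node and the transposition of adjacent children of a P-node. So any admissible order can be reached from the hull order of $X$ by reversing arcs, with all intermediate orders admissible.

Reversing one point changes nothing, and reversing $|L|-1$ points is achieved by a reflection. Any other arc $A$ that occurs has the form $Y\cap L$ for a split of the current realization, by Lemma \ref{split}. Lemma \ref{flip} gives a new realization, and its hull order is the old one with $A$ reversed.
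\end{proof}

\section{Convex geometries of abstract order types}

\begin{thm}\label{char}
A convex geometry is induced by an abstract order type if and only if it is locally planar and has an admissible order. For a locally planar geometry, taking the hull order is a bijection from the abstract order types inducing it onto its admissible orders.
\end{thm}

For the proof we delete points one at a time and carry the circular order along, until only a triangle is left. In the next four lemmas, $(J,-)$ is locally planar, $\gamma$ is an admissible order, and $J-s$ is not flat.

\begin{lm}\label{chain}
Let $s\in L$ have predecessor $b$ and successor $c$ in $\gamma$, and put $Q_s=\ex(J-s)\setminus L$. There is a unique numbering $q_1,\dots,q_m$ of $Q_s$ such that, with $q_0=b$ and $q_{m+1}=c$, for all distinct $i,j,l$
\[
q_j\in[q_i,s,q_l]\quad\Leftrightarrow\quad j\text{ lies between $i$ and $l$.}
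\]
\end{lm}

\begin{proof}
We first show that $Q_s\subseteq[b,s,c]$. Suppose that $q\in Q_s\setminus[b,s,c]$. We have $q\in\overline L$ and $q\notin\overline{L-s}$. So (EX) gives $a\in L\setminus\{b,s,c\}$ with $q\in[b,s,a]$, and a second use of (EX) gives $q\in[c,s,a]$. If $q\notin[s,a]$, a copoint at $q$ containing $s,a$ contains neither $b$ nor $c$. If $q\in[s,a]$, then $S(q,s,a;b)$ contains $b,c$ but neither $s$ nor $a$. Both contradict admissibility.

Next, for distinct $x,y,z\in\ex(J-s)$,
\begin{equation}\label{middle}
x\in[y,s,z]\ \text{ and }\ y\in[x,s,z]\ \text{ cannot both hold.}
\end{equation}
Indeed, (AE) would give $x,y\in[s,z]$, making $\{x,y,z\}$ flat.

For distinct $q,q'\in Q_s$, realize $\{b,s,c,q,q'\}$. The points $b,c,q,q'$ form a convex quadrilateral with side $bc$ in the triangle $bsc$. If its vertices come in the order $b,q,q',c$, then $q\in[b,s,q']$ and $q'\in[q,s,c]$. With \eqref{middle}, this shows that the transitive relation $q\in[b,s,q']$ orders $Q_s$ linearly, and that it implies $q'\in[q,s,c]$.

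Number $Q_s$ in this order. We have shown $q_j\in[q_i,s,q_l]$ for $i<j<l$ when $i=0$ or $l=m+1$. In the remaining case $q_i,q_j\in[b,s,q_l]$, and the same five-point argument applies with $q_l$ in place of $c$. The converse implication follows from \eqref{middle}, and uniqueness is clear.
\end{proof}

Define a circular order $\gamma-s$ of $\ex(J-s)$ as follows. If $s\in L$, replace $s$ by the \emph{chain} $q_1,\dots,q_m$. If $s\notin L$, then $\ex(J-s)=L$ and we put $\gamma-s=\gamma$. In both cases the surviving points of $L$ keep their circular order.

\begin{lm}\label{compat}
If $t$ induces $(J,-)$ and has hull order $\gamma$, then its restriction to $J-s$ has hull order $\gamma-s$.
\end{lm}

\begin{proof}
We may assume $s\in L$. For $q\in Q_s$ we have $q\in[b,s,c]\setminus[b,c]$, so $t(b,q,c)=t(b,s,c)=1$. For $1\le i<j\le m$, realize $t$ on $\{b,s,c,q_i,q_j\}$. As in the previous proof, the quadrilateral has its vertices in the order $b,q_i,q_j,c$. Hence $t(b,q_i,q_j)=1$.
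\end{proof}

\begin{lm}\label{hered}
The order $\gamma-s$ is admissible for the restriction to $J-s$.
\end{lm}

\begin{proof}
If $p\in\ex(J-s)$, the only half-plane of $J-s$ at $p$ is the complement of $p$, and it gives an arc. So it suffices to consider a half-plane $H$ of $J$ at a point $p\in(J-s)\setminus\ex(J-s)$. We may assume $s\in L$.

For $1\le j\le m$ we have $q_j\in[q_{j-1},s,q_{j+1}]$, and $q_j$ is extreme in $J-s$. By (EX), $q_j\in[p,s,q_{j-1}]$ or $q_j\in[p,s,q_{j+1}]$; call $j$ \emph{left} or \emph{right} accordingly. If $j$ were right and $j+1$ left, (AE) would give $q_j,q_{j+1}\in[p,s]$. One of these two points would then lie between $p$ and the other, and would not be extreme in $J-s$. Hence for some $r\in\{0,\dots,m\}$ the indices $1,\dots,r$ are left and $r+1,\dots,m$ are right.

Starting from $\gamma$, insert $q_1,\dots,q_r$ in turn immediately before $s$, and then $q_m,\dots,q_{r+1}$ in turn immediately after $s$. Each point $q$ is inserted between neighbours $x,y$ with $q\in[p,x,y]$. By Lemma \ref{half}, the points of $H$ still form an arc after each insertion. Removing $s$ preserves this and gives $\gamma-s$.
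\end{proof}

Thus deletions can be iterated. We write $\gamma-s-s'$ for $(\gamma-s)-s'$.

\begin{lm}\label{commute}
If $s\ne s'$ and $J-s-s'$ is not flat, then $\gamma-s-s'=\gamma-s'-s$.
\end{lm}

\begin{proof}
We use induction on $|J|$. Up to exchanging $s$ and $s'$ there are four cases.

\smallskip
\emph{Case 1: $s'\notin\ex(J-s)$.} Deleting $s'$ changes neither $\ex(J)$ nor $\ex(J-s)$, and both orders equal $\gamma-s$.

\smallskip
\emph{Case 2: $s\in L$ and $s'=q_i\in Q_s$.} Put $u=q_{i-1}$ and $v=q_{i+1}$. In $\gamma-s-s'$ the point $s$ is replaced by
\[
q_1,\dots,q_{i-1},\ r_1,\dots,r_h,\ q_{i+1},\dots,q_m,
\]
where $r_1,\dots,r_h$ is the chain of $s'$ in $J-s$. In $\gamma-s'-s$ it is replaced by the same points, in the order $\prec$ that Lemma \ref{chain} gives for $s$ in $J-s'$; we include $b$ and $c$ as the ends of this order. By that lemma, $\prec$ orders the $q_j$ by their indices. Also $r_j\in[u,s',v]\subseteq[u,s,v]$, so $u\prec r_j\prec v$.

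Suppose that $j<l$ but $r_l\prec r_j$. Then $r_j\in[u,s',r_l]$ and $r_l\in[u,s,r_j]$, so $r_j\in[u,s,s']$ by (AE). In the same way $r_j\in[v,s,s']$. But in a realization of $\{u,v,s,s',r_j\}$, the triangles $uss'$, $vss'$ and $us'v$ have only $s'$ in common. This contradiction shows that the orders agree.

\smallskip
\emph{Case 3: $s,s'\in L$ are not adjacent in $\gamma$.} The neighbours $b,c$ of $s$ are the same in $\gamma$ and $\gamma-s'$, and the neighbours $b',c'$ of $s'$ are the same in $\gamma$ and $\gamma-s$. By symmetry it suffices to show that $Q_s$ equals $Q'=\ex(J-s-s')\setminus\ex(J-s')$.

A point of $Q_s$ lies in $[b,s,c]$, so it is not extreme in $J-s'$, and it belongs to $Q'$. Suppose that $q\in Q'\setminus Q_s$. Then $q$ is extreme in $J-s-s'$ but in neither $J-s'$ nor $J-s$. Lemma \ref{chain}, applied in these two restrictions, gives $q\in[b,s,c]\cap[b',s',c']$. A copoint at $q$ containing $L\setminus\{s,s'\}$ therefore contains neither $s$ nor $s'$, contrary to admissibility.

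\smallskip
\emph{Case 4: $b,s,s',c$ are consecutive in $\gamma$,} where possibly $b=c$. Both orders replace $s,s'$ by the points of $\ex(J-s-s')\setminus L$. Suppose that, among these, $x$ precedes $y$ in $\gamma-s-s'$ and $y$ precedes $x$ in $\gamma-s'-s$.

Assume that there is $z\in J\setminus\{b,s,s',c,x,y\}$. The pairs $z,s$ and $z,s'$ fall under Cases 1--3. Together with the induction hypothesis for $J-s$, $J-z$ and $J-s'$, this gives
\begin{align*}
\gamma-s-s'-z&=\gamma-s-z-s'=\gamma-z-s-s'\\
&=\gamma-z-s'-s=\gamma-s'-z-s=\gamma-s'-s-z .
\end{align*}
All sets involved contain $b,x,y$, so none is flat. Since deleting $z$ does not change the circular order of $b,x,y$, this is a contradiction.

So $J=\{b,s,s',c,x,y\}$. If $J$ is realizable, then by Theorem \ref{real} it has a realization with hull order $\gamma$, and the two orders agree by Lemma \ref{compat}. Otherwise $J$ is a convex $4$-geometry with six points, and $L=\{b,s,s',c\}$.

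If $y\in Q_s$, then $x\in Q_s$ and $x\in[y,b,s]$. If not, then $y$ is in the chain of $s'$ in $J-s$, and $x$ is either earlier in that chain or is the predecessor of $s'$ in $\gamma-s$; so $y\in[x,s',c]$. The mirror argument for $\gamma-s'-s$ shows that $x\in[y,s',c]$ or $y\in[x,b,s]$. By (AE), after possibly exchanging the names $x$ and $y$, we obtain
\[
x\in[y,b,s]\cap[y,s',c].
\]
A copoint at $x$ containing $y,b,s'$ would contain $s$ or $c$ by admissibility, and hence $x$. Thus $x\in[y,b,s']$, and similarly $x\in[y,s,c]$. Every triple $T\subseteq L$ contains two of the pairs $bs$, $s'c$, $bs'$, $sc$. The parity rule for $T\cup\{y\}$ therefore gives $x\notin\overline T$. This contradicts $x\in\overline L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Necessity is Proposition \ref{nec}. Let $(J,-)$ be locally planar and $\gamma$ admissible. For a non-flat $S\subseteq J$, delete the points of $J\setminus S$ one at a time. By Lemmas \ref{hered} and \ref{commute}, this gives an admissible order $\gamma_S$ for $S$ that does not depend on the order of the deletions. Put $t(a,b,c)=0$ if $\{a,b,c\}$ is flat. Otherwise put $t(a,b,c)=1$ or $-1$ according as $\gamma_{\{a,b,c\}}$ is $(a,b,c)$ or $(a,c,b)$.

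Let $S$ be non-flat with $|S|\le k$. By (P2) and Theorem \ref{real}, $S$ has a realization with hull order $\gamma_S$. By Lemma \ref{compat}, its order type is the restriction of $t$ to $S$. On flat sets $t$ vanishes. So $t$ is an abstract order type; for $k=5$ we use (F1) here.

The geometry induced by $t$ agrees with $(J,-)$ on all non-flat sets of at most five points, and hence on all sets of at most four points. Both satisfy (P1), so they are equal. The hull order of $t$ is $\gamma$, since deletions preserve the circular order of surviving extreme points. Finally, by Lemma \ref{compat}, every abstract order type that induces $(J,-)$ and has hull order $\gamma$ agrees with $t$ on each triple.
\end{proof}

\begin{cor}
A convex $4$-geometry is induced by an abstract order type if and only if it satisfies the parity rule and its outermost layer has a circular order in which every copoint gives an arc.
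\end{cor}

\begin{cor}\label{all}
An abstract order type is realizable if and only if its convex geometry is realizable. Two non-collinear configurations labelled by $J$ have the same convex geometry if and only if their order types are related by flips and reflections.
\end{cor}

\begin{proof}
Let $t$ induce the geometry of a configuration $X$. By Proposition \ref{nec} and Theorem \ref{real}, flips and reflections turn $X$ into a realization with the hull order of $t$. By Theorem \ref{char}, its order type is $t$. The converse statements follow from the definitions and Lemma \ref{flip}.
\end{proof}

The following examples show that the conditions of Theorem \ref{char} are needed.

\begin{exm}
Take a triangle $ABC$, the midpoints $a,b,c$ of the opposite sides, and the centroid $p$. Add $\{a,b,c\}$ to the closed sets. This gives a convex geometry whose rooted circuits are the old ones except $(\{a,b,c\},p)$. It has an admissible order, since $|L|=3$.

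Up to symmetry, the only five-point restriction that has changed is $\{A,a,b,c,p\}$. Its only rooted circuit is $(\{A,a\},p)$, so it is realized by a quadrilateral with a point on a side. The whole geometry is not realizable, because the common point of three cevians lies in the triangle of their feet. By (F2), no abstract order type induces it. So $k=6$ cannot be lowered in general. For convex $4$-geometries $k=5$ cannot be lowered either: take five points with $(\{a,b,c\},p)$ and $(\{a,b,c\},q)$ as the only rooted circuits.
\end{exm}

\begin{exm}
For $m\ge3$ let $J=\{a_1,\dots,a_m,x_1,\dots,x_m,z\}$, with indices modulo $m$. Take the rooted circuits $(\{a_i,a_{i+1},y\},x_i)$ for all $y\notin\{a_i,a_{i+1},x_i\}$. Every proper restriction of this convex $4$-geometry is realized by a convex polygon with points just inside the midpoints of some sides. However, each $\{a_i,a_{i+1}\}$ is a copoint, so an admissible order would have no place for $z$. Hence admissibility cannot be replaced by realizability of restrictions of bounded size.
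\end{exm}

\section{Complexity of the Edelman--Jamison problem}

A convex geometry will be given by the list of its rooted circuits.

\subsection{The plane}

\begin{thm}\label{main}
Given a finite convex geometry $(J,-)$ with at least three extreme points, one can in polynomial time either establish that no abstract order type induces it, so that it is not realizable, or compute
\begin{enumerate}
\item[(i)] an abstract order type $t^*$ on $J$ that induces $(J,-)$, and
\item[(ii)] a PQ-tree whose frontiers correspond bijectively to all abstract order types that induce $(J,-)$.
\end{enumerate}
In the second case $(J,-)$ is realizable if and only if $t^*$ is. If it is, then the abstract order types in \textup{(ii)} are exactly the order types of its realizations.
\end{thm}

\begin{proof}
Check (P1), and check (P2) by comparing $O(|J|^6)$ restrictions with a fixed finite list. List all sides, and all those sets $\{x:p\notin[u,v,x]\}$ that are copoints at $p$. Apply the algorithm of Booth and Lueker to their intersections with $L$, as described before Theorem \ref{real}. Let $\gamma$ be the circular order given by one frontier. For each non-flat triple, delete the other points by the rule of Lemma \ref{chain}, and define $t^*$ as in the proof of Theorem \ref{char}. Finally, check that $t^*$ is an abstract order type inducing $(J,-)$. Reject if any step cannot be carried out or any check fails. All this takes polynomial time.

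If some abstract order type induces $(J,-)$, then by Lemma \ref{few} the list contains all half-planes. So the frontiers are exactly the admissible orders. By Theorem \ref{char}, the algorithm does not reject, and (i) and (ii) hold. Otherwise it rejects, at the final check at the latest. The remaining claims follow from Corollary \ref{all}.
\end{proof}

\begin{cor}
The planar Edelman--Jamison Problem and the Order Type Problem reduce to each other in polynomial time, by passing between a geometry and an abstract order type that induces it.
\end{cor}

\begin{cor}
Let $(J,-)$ be realizable. If its PQ-tree has $r$ Q-nodes, and P-nodes with $m_1,\dots,m_h$ children, then its realizations have exactly $2^r m_1!\cdots m_h!$ order types on $J$. The order type is unique up to reflection if and only if some, equivalently every, realization has no split.
\end{cor}

\begin{proof}
The first claim counts the frontiers. The second follows from Corollary \ref{all}, since a flip $t^Y$ is never equal to $t$ or $-t$.
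\end{proof}

For example, a quadrilateral with points just inside the midpoints of two opposite sides has four hull orders. Its geometry is simple in the sense of \cite{AW}. So the uniqueness statement of \cite[Theorem 4.4]{AW}, read for labelled points, needs the stronger hypothesis that there is no split.

\subsection{Higher dimensions}\label{secthree}

The order type of a configuration in $\R^d$ records the orientations of its $(d+1)$-tuples.

\begin{thm}\label{higher}
Fix $d\ge3$. Suppose that a polynomial time algorithm, given any convex geometry that is realizable in $\R^d$ and has only one non-extreme point, returns the order type of one of its realizations. Then $P=NP$.
\end{thm}

The proof uses von Staudt constructions with a fixed order of the unknowns, as in Mn\"ev \cite{Mn} and Shor \cite{Sh}, and the doubling of vectors from Lawrence's construction \cite{OM}. We leave a few vectors undoubled. Their orientations reveal the solution of a hard problem but do not affect the convex geometry.

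\begin{proof}
We use the NP-complete problem \textsc{Positive 1-in-3-Sat} \cite[Problem LO4]{GJ}: given three-element subsets of $\{1,\dots,n\}$, decide whether some set meets each of them in exactly one element. Assume first that $d=3$.

\smallskip
\emph{Step 1: equations.} Put $\varepsilon=1/100$ and $c_i=10^i+1/10$. For each $i$ take the equations
\[
x_i+1=u_i,\quad 3\cdot u_i=v_i,\quad v_i+w_i=6c_i+3,\quad x_i\cdot w_i=3c_i^2-3\varepsilon^2 .
\]
They say that $x_i=c_i\pm\varepsilon$. For each given triple $i<j<l$ take
\[
x_i+x_j=s_{ij},\qquad s_{ij}+x_l=c_i+c_j+c_l-\varepsilon .
\]
The real solutions correspond to the solutions $\{i:x_i>c_i\}$ of the instance.

Regard the constants other than $1$ as further unknowns, one for each value, and include $11/10$ and all $10^i-1$ among them. Fix their values by polynomially many further equations and constants: integers are built from $1$ by doubling and adding, and each non-integer constant $\kappa$ satisfies $10^4\cdot\kappa=M$ for an integer $M$. Now every equation has the form $y+z=w$ or $y\cdot z=w$, all values are at least $1$, and all factors exceed $1$.

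In every solution, $x_i$ and $u_i$ are within $\varepsilon$ of $10^i+0.1$ and $10^i+1.1$. The values $w_i$ and $v_i$ are within $3\varepsilon$ of $3\cdot10^i+0.3$ and $3\cdot10^i+3.3$, and $s_{ij}$ is within $2\varepsilon$ of $10^i+10^j+0.2$. These intervals are disjoint and contain none of the constants. So the unknowns have distinct values, in an order known in advance. The number $c_i$ is not the value of an unknown, and its position relative to every unknown except $x_i$ is known too.

\smallskip
\emph{Step 2: the geometry.} Given a solution, take the vectors $e_\infty=(0,1,0)$ and $e_m=(1,m,0)$, where $m$ runs through $0$, $1$ and the unknowns. For each equation take a quadruple $P,Q,R,S$ of points in the plane $\R^2\times\{1\}$, as follows:
\[
\begin{array}{c|cccc|cccccc}
 &P&Q&R&S&PQ&RS&PR&PS&QR&QS\\ \hline
y+z&(0,0)&(0,-z)&(1,0)&(1,y)&\infty&\infty&0&y&z&y+z\\
y\cdot z&(-1,0)&(-\frac1z,0)&(0,1)&(0,y)&0&\infty&1&y&z&yz
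\end{array}
\]
The right part of the table lists the slopes. The first five determine the quadruple up to translation and scaling, and so determine the sixth. For each $i$ add a \emph{test quadruple} $P_i,Q_i,R_i,S_i$ of the first kind with $y=10^i-1$ and $z=11/10$. Thus $Q_iS_i$ has slope $c_i$.

Translate the $\nu$-th quadruple by $(K\nu,-K\nu^2)$, with $K$ large. Then every line meeting the convex hulls of two quadruples has negative slope, and points from three different quadruples are oriented like the corresponding points $(\nu,-\nu^2)$.

Let $V$ consist of all these vectors and their negatives, except $-Q_i$ and $-S_i$ for $1\le i\le n$. Scale them to unit length and add the origin $o$. In the resulting convex geometry $G$, only $o$ is not extreme. The rooted circuits are the pairs $(T,o)$ where $T\subseteq V$ is minimal positively dependent.

The sign of each determinant of three vectors of $V$ can be read from the table, the placement of the quadruples and the known order of the slopes. The only exceptions are the determinants $\det(Q_i,S_i,\pm e_{x_i})$, which are nonzero. We claim that no circuit $T$ contains such a triple. Its fourth vector $h$ would span with $e_{x_i}$ a plane strictly separating $Q_i$ from $S_i$. This is impossible if $h=\pm e_m$. It is impossible if $\pm h$ lies in another quadruple, since $x_i>0$. It is impossible for $h=\pm P_i,\pm R_i$, since $x_i$ exceeds both $10^i-1$ and $11/10$.

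Hence the rooted circuits of $G$ are determined by the known signs. They do not depend on the solution, and can be listed in polynomial time without knowing one.

\smallskip
\emph{Step 3: reading off a solution.} Let $f$ be any realization of $G$, with $f(o)=0$. Let $W$ be the set of vectors of $V$ whose negatives are also in $V$. The map $f$ preserves positive dependence and its failure. So $f(-h)$ is a negative multiple of $f(h)$ for $h\in W$. For any $h\in V$, a minimal linear dependence in $W\cup\{h\}$ can be made positive by changing its overall sign and replacing vectors of $W$ by their negatives. Therefore $f$ preserves the oriented matroid of $W\cup\{h\}$.

Consequently, after a linear change of coordinates and a positive rescaling of each vector, $f$ fixes $e_0,e_1,e_\infty$, sends each $e_m$ to some $(1,m',0)$, and sends all quadruples into $\R^2\times\{1\}$. In the quadruple of an equation, the six slopes are now the primed values. So the primed values again form a solution.

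In a test quadruple the first five slopes are preserved, because each involves at most one of $Q_i,S_i$. Also $f(R_i)-f(P_i)$ is a positive multiple of $e_0$. Hence $f(S_i)-f(Q_i)=\lambda(1,c_i,0)$ with $\lambda>0$, and
\[
\det\bigl(f(Q_i),f(S_i),f(e_{x_i})\bigr)=\lambda(x_i'-c_i),\qquad
\det\bigl(f(e_0),f(e_\infty),f(P_i)\bigr)=1 .
\]
So $x_i'>c_i$ exactly when $(o,Q_i,S_i,e_{x_i})$ and $(o,e_0,e_\infty,P_i)$ have the same orientation under $f$. Thus the order type of any realization yields a solution of the instance.

For an arbitrary instance, list the circuits by the rules of Step 2, run the supposed algorithm for its polynomial time bound, and test whether the set read from the output is a solution. This succeeds exactly when the instance has a solution.

For $d>3$, add to $V$ the remaining $d-3$ coordinate vectors and their negatives. By the argument of Step 3, in any realization the old vectors span a $3$-dimensional subspace and the new ones span a complement. Append the $d-3$ coordinate vectors to both tuples above and conclude as before.
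\end{proof}

\end{document}
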